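\documentclass[11pt, letterpaper, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[center]{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\centering\large\scshape}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.6em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\trRic}{\Ric^{\circ}}
\newcommand{\Scal}{\mathrm{R}}
\newcommand{\minScal}{\Scal_{\mathrm{min}}}
\newcommand{\avgScal}{\bar{\Scal}}
\newcommand{\Vol}{\mathrm{Vol}}
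\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\phi}{\varphi}

\title{\textsc{Nonsingular Ricci flows on spin 4-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Baldauf's sharp parabolic Hitchin-Thorpe inequality, including the case of equality, which rules out nonsingular normalized Ricci flows on exotic K3 surfaces.
Earlier proofs rest on the Cheeger-Gromov theory of collapse and on Perelman's $\mathcal{W}$-entropy. Neither is used here.
Instead, Bochner's formula is shown to bound the Euler characteristic in terms of the volume of a single unit ball and the $L^1$-norm of the Ricci curvature.
This controls the diameter along the flow, so no noncompact limits arise.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

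The fixed points of the normalized Ricci flow are the Einstein metrics. It is therefore natural to ask which obstructions to Einstein metrics also obstruct \textit{nonsingular} solutions, namely those defined for all $t\geq 0$ with uniformly bounded curvature.
In dimension four, the basic obstruction is the Hitchin-Thorpe inequality \cite{Th69, Hi74} between the Euler characteristic and the signature,
\begin{equation}\label{eqn: HT}
    2\chi\geq 3|\sigma|.
\end{equation}
Fang, Zhang and Zhang \cite{FZZ08} and Zhang and Zhang \cite{ZZ12} extended (\ref{eqn: HT}) to nonsingular solutions on manifolds with nonpositive Yamabe invariant.
Baldauf \cite[\S 5]{B24} characterized equality on spin manifolds: if $2\chi=3|\sigma|>0$, then a nonsingular solution subconverges to a hyperk\"ahler metric on a finite quotient of K3. He deduced a sharp form of (\ref{eqn: HT}) for simply-connected spin manifolds, and the existence of singularities on exotic K3 surfaces.

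The purpose of this paper is to prove these results by simpler means (Theorem \ref{thm: main}, Corollaries \ref{cor: HT} and \ref{cor: exotic}).
The argument also shows that the quotient is trivial, and that every sequence of times tending to infinity has a convergent subsequence.
No result of the three papers on Ricci flow just cited is assumed. The standard theorems which are assumed are stated in Section \ref{sec: prelim}.

\subsection{Entropy}
The first task is to find times at which the metric is almost Einstein in $L^2$.
The difficulty is to exclude that the unnormalized flow shrinks to zero volume.
In \cite{FZZ08}, this case is handled by Perelman's no local collapsing theorem and an analysis of shrinking solitons. In \cite{ZZ12}, on which \cite{B24} relies, it is handled by Z.\ Zhang's estimate $\Vol\geq c_1e^{-c_2t}$ for flows with nonpositive $\lambda$-entropy \cite{Z07}. Both come from the $\mathcal{W}$-entropy.

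Here the monotonicity of the simpler $\mathcal{F}$-energy is combined with Jensen's inequality to give a lower volume bound which does not decay in time (Lemma \ref{lem: volume}).
One time average then produces the almost Einstein metrics (Proposition \ref{prop: almost Einstein}). This last step is a condensed form of the scalar curvature arguments of \cite{Ha99, FZZ08, ZZ12}.

\subsection{Collapse}
The second task is to extract a limit, and this is where the main simplification lies.
In \cite{FZZ08, B24}, collapse is excluded by the theorems of Cheeger and Gromov \cite{CG86, CG90}: a manifold which collapses everywhere with bounded curvature carries an $F$-structure of positive rank, and so has $\chi=0$.
This yields a pointed limit, whose compactness must then be deduced from the linear volume growth of noncompact manifolds with $\Ric\geq 0$ \cite{Y76}.

All of this is replaced by one inequality (Theorem \ref{thm: Euler}): on a closed, oriented 4-manifold of unit volume with $|\Rm|\leq K$, every point $p$ satisfies
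\begin{equation}\label{eqn: Euler intro}
    |\chi|\leq C(K)\left(\Vol(B_1(p))+\int_M|\Ric|\,dV\right)^{1/6}.
\end{equation}
The proof takes about a page. A potential well is placed on $B_1(p)$, and its ground state is written as $e^{-f}$. When the right-hand side of (\ref{eqn: Euler intro}) is small, Bochner's formula forces $\nabla f$ to be nearly parallel and of nearly constant, nonzero length. Stokes' theorem then shows that the Gauss-Bonnet integral is small.

\subsection{Singularities}
If $2\chi=3|\sigma|>0$, the almost Einstein metrics are almost Ricci-flat, so (\ref{eqn: Euler intro}) bounds their diameters. They therefore subconverge on the original manifold.
As in \cite{B24}, the limit is hyperk\"ahler because it carries a parallel spinor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec: prelim}

Manifolds are assumed to be smooth, connected and oriented. Besides Bochner's formula, Bishop-Gromov volume comparison and basic linear PDE theory, the proof uses only the facts collected in this section.

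\subsection{Spin geometry in dimension four}
Let $(M^4,g)$ be closed, and let $\Omega_{ab}$ be its curvature 2-forms in an oriented orthonormal frame. The Chern-Gauss-Bonnet formula reads
\begin{equation}\label{eqn: CGB}
    \int_M\mathcal{E}=32\pi^2\chi,
    \qquad\qquad
    \mathcal{E}=\epsilon_{abcd}\,\Omega_{ab}\wedge\Omega_{cd},
\end{equation}
where $\epsilon_{abcd}$ is the permutation symbol and repeated indices are summed.
Combining it with the signature formula and discarding the Weyl term gives \cite[Ch.\ 6]{Be87}
\begin{equation}\label{eqn: HT integral}
    2\chi-3|\sigma|\geq \frac{1}{4\pi^2}\int_M\left(\frac{\Scal^2}{24}-\frac{|\trRic|^2}{2}\right)dV,
\end{equation}
where $\Scal$ is the scalar curvature and $\trRic$ the traceless Ricci curvature.

If $M$ is spin, its Dirac operator has index $-\sigma/8$. When $\sigma\neq 0$, every metric thus admits a nontrivial harmonic spinor $\phi$. By the Schr\"odinger-Lichnerowicz formula, harmonic spinors satisfy
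\begin{equation}\label{eqn: Lichnerowicz}
    \int_M\left(4|\nabla\phi|^2+\Scal|\phi|^2\right)dV=0.
\end{equation}
See \cite{LM89} for both facts. The following consequence is classical.

\begin{lemma}\label{lem: K3}
Let $(M^4,g)$ be closed and spin, with $\sigma\neq 0$ and $\Scal\geq 0$. Then $g$ is hyperk\"ahler, hence Ricci-flat, and $M$ is diffeomorphic to K3.
\end{lemma}

\begin{proof}
By (\ref{eqn: Lichnerowicz}), there is a nontrivial parallel half-spinor. Its stabilizer in $\Spin(4)=\SU(2)\times\SU(2)$ is one of the factors, so the holonomy of $g$ lies in $\SU(2)$.
A compact K\"ahler surface with trivial canonical bundle is a torus or a K3 surface, and all K3 surfaces are diffeomorphic \cite[Ch.\ VI, VIII]{BHPV}. The torus has $\sigma=0$.
\end{proof}

\subsection{Ricci flow}
On a closed 4-manifold, the normalized Ricci flow is the equation $\partial_tg=-2\Ric+\frac{1}{2}\avgScal g$, where $\avgScal$ is the average of $\Scal$. Along it \cite{Ha82},
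\begin{equation}\label{eqn: evolution}
    \partial_t\,dV=(\avgScal-\Scal)\,dV,
    \qquad\qquad
    \partial_t\Scal=\Delta\Scal+2|\trRic|^2+\frac{1}{2}\Scal(\Scal-\avgScal).
\end{equation}
The volume is constant, and after a parabolic rescaling it will always be taken to be $1$. The metrics
\begin{equation}\label{eqn: unnormalized}
    h=V(t)^{1/2}g(t),
    \qquad\qquad
    V(t)=\exp\left(-\int_0^t\avgScal\right),
\end{equation}
have volume $V(t)$, and solve the unnormalized flow $\partial_sh=-2\Ric$ in the time variable $s=\int_0^tV^{1/2}$.

Perelman's entropy $\lambda$ is the lowest eigenvalue of $-4\Delta+\Scal$; in particular, $\minScal\leq\lambda$. If $u>0$ solves the conjugate heat equation $\partial_su=-\Delta u+\Scal u$ along an unnormalized flow, then
\begin{equation}\label{eqn: F}
    \mathcal{F}=\int_M\left(\frac{|\nabla u|^2}{u}+\Scal u\right)dV
    \quad\text{satisfies}\quad
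    \frac{d\mathcal{F}}{ds}=2\int_M|\Ric-\Hess_{\log u}|^2\,u\,dV\geq 0.
\end{equation}
This is the first monotonicity formula of \cite[\S 1]{P02}; see also \cite{KL08}.

Finally, the following form of the compactness theorem is needed.

\begin{lemma}\label{lem: compactness}
Let $g(t)$ be a nonsingular solution on a closed manifold $M^4$, and let $t_k\to\infty$ be times at which the diameters are uniformly bounded. After passing to a subsequence, there are diffeomorphisms $\Phi_k$ of $M$ such that $\Phi_k^*g(t_k)$ converges smoothly to a metric on $M$.
\end{lemma}

\begin{proof}
Since $\avgScal$ is bounded, $V$ changes by a bounded factor on each interval $[t_k-1,t_k]$. Shi's estimates \cite{Sh89} on these intervals thus bound each derivative of the curvature of $g(t_k)$, uniformly in $k$.
The bounds on curvature, volume and diameter give a lower bound on the injectivity radius \cite{C70}. Metrics with these bounds subconverge smoothly modulo diffeomorphisms \cite{Ha95}.
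\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy and volume}\label{sec: entropy}

This section shows that harmonic spinors force a nonsingular solution to be almost Einstein along a sequence of times.
They do so through the sign of $\lambda$, which can be read off from the following formula of \cite[\S 3]{B24}. The derivation given here is the usual ground state substitution.

\begin{lemma}\label{lem: lambda}
Let $\phi$ be a nontrivial harmonic spinor on a closed spin manifold $(M^n,g)$, let $v=e^{-f/2}$ be a positive first eigenfunction of $-4\Delta+\Scal$, and let $\psi=e^{f/2}\phi$. Then
\begin{equation}
    \lambda(g)\int_M|\psi|^2e^{-f}dV=-4\int_M|\nabla\psi|^2e^{-f}dV.
\end{equation}
In particular, $\lambda(g)\leq 0$.
\end{lemma}

\begin{proof}
Since $\phi=v\psi$, one has $|\nabla\phi|^2=v^2|\nabla\psi|^2+\langle\nabla v,\nabla(v|\psi|^2)\rangle$. Integration by parts gives
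\begin{equation}\label{eqn: substitution}
    \int_M\left(4|\nabla\phi|^2+\Scal|\phi|^2\right)dV=\int_M\left(4|\nabla\psi|^2+\lambda(g)|\psi|^2\right)v^2\,dV,
\end{equation}
and the left-hand side vanishes by (\ref{eqn: Lichnerowicz}), which holds in every dimension.
\end{proof}

\begin{remark}
Identity (\ref{eqn: substitution}) is valid for any unitary connection. For a Seiberg-Witten monopole, normalized as in \cite{B24}, its left-hand side equals $-\int_M|\phi|^4\,dV$. This gives the monopole formula for $\lambda$ of \cite[\S 4]{B24}, which is not needed below.
\end{remark}

The next lemma is a time-independent version of the volume bound of \cite{Z07}. Its proof uses the well-known fact that $\mathcal{F}$ is the derivative of the Nash entropy \cite{P02, FIN05}.

\begin{lemma}[Volume bound]\label{lem: volume}
Let $h(s)$, $s\in[0,S]$, be an unnormalized Ricci flow on a closed 4-manifold, with $\lambda(h(S))\leq 0$. Then $\Vol(M,h(S))\geq c$, where $c>0$ depends only on $h(0)$.
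\end{lemma}

\begin{proof}
Let $u(S)$ be the square of the $L^2$-normalized first eigenfunction of $-4\Delta+\Scal$ at time $S$, and solve the conjugate heat equation backwards to time $0$. Then $u>0$ and $\int_Mu\,dV=1$ at all times.
By (\ref{eqn: F}), $\mathcal{F}(s)\leq\mathcal{F}(S)=\lambda(h(S))\leq 0$. Hence $N=\int_Mu\log u\,dV$ satisfies
\begin{equation}
    \frac{dN}{ds}=\int_M\Big((1+\log u)(-\Delta u+\Scal u)-\Scal u\log u\Big)dV=\mathcal{F}\leq 0.
\end{equation}
Jensen's inequality for the probability measure $u\,dV$, applied at both endpoints, gives
\begin{equation}
    -\log\Vol(M,h(S))\leq N(S)\leq N(0)\leq\log\int_Mu(0)^2\,dV_{h(0)}.
\end{equation}
At time $0$, the function $v=\sqrt{u}$ has $\int_Mv^2\,dV=1$, and $4\int_M|\nabla v|^2\,dV\leq\max|\Scal|$ because $\mathcal{F}(0)\leq 0$.
The Sobolev embedding $W^{1,2}\subset L^4$ of the fixed metric $h(0)$ therefore bounds $\int_Mu(0)^2\,dV=\int_Mv^4\,dV$.
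\end{proof}

\begin{proposition}\label{prop: almost Einstein}
Let $g(t)$, $t\geq 0$, be a normalized Ricci flow on a closed 4-manifold, with $|\Scal|\leq L$ and $\lambda(g(t))\leq 0$ for all $t$. Then $\minScal(t)$ converges to some $\rho\leq 0$ as $t\to\infty$, and
\begin{equation}\label{eqn: almost Einstein}
    \liminf_{t\to\infty}\int_M\left|\Ric-\frac{\rho}{4}g\right|^2dV=0.
\end{equation}
\end{proposition}

\begin{proof}
The function $\minScal$ is locally Lipschitz, and $\minScal\leq\lambda\leq 0$. By (\ref{eqn: evolution}) and the maximum principle, for almost every $t$,
\begin{equation}\label{eqn: Rmin}
    \minScal'\geq\frac{1}{2}|\minScal|\,(\avgScal-\minScal)\geq 0.
\end{equation}
So $\minScal$ increases to a limit $\rho\leq 0$. Moreover,
\begin{equation}\label{eqn: average}
    \int_0^T(\avgScal-\minScal)\,dt=o(T)\qquad\text{as }T\to\infty.
\end{equation}
Indeed, if $\rho<0$, then (\ref{eqn: Rmin}) bounds the integral by $2|\minScal(0)|/|\rho|$.
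If $\rho=0$, then $\int_0^T|\minScal|\,dt=o(T)$, while Lemma \ref{lem: volume} applied to (\ref{eqn: unnormalized}) gives $\int_0^T\avgScal\,dt=-\log V(T)\leq-\log c$.

Next, (\ref{eqn: evolution}) implies $\avgScal'=\int_M\big(2|\trRic|^2-\frac{1}{2}(\Scal-\avgScal)^2\big)dV$. Since $0\leq\Scal-\minScal\leq 2L$,
\begin{equation}
    \int_M(\Scal-\avgScal)^2\,dV\leq\int_M(\Scal-\minScal)^2\,dV\leq 2L(\avgScal-\minScal).
\end{equation}
It follows that
\begin{equation}
    \int_M\left|\Ric-\frac{\minScal}{4}g\right|^2dV
    =\int_M\left(|\trRic|^2+\frac{1}{4}(\Scal-\minScal)^2\right)dV
    \leq\frac{1}{2}\avgScal'+L(\avgScal-\minScal).
\end{equation}
By (\ref{eqn: average}) and the bound $|\avgScal|\leq L$, the average of the right-hand side over $[0,T]$ tends to zero. As $\minScal\to\rho$, this proves (\ref{eqn: almost Einstein}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Euler characteristic and collapse}\label{sec: collapse}

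This section proves the estimate which replaces collapsing theory. It concerns a single metric, and involves neither the flow nor spinors.

The devices in the proof have familiar sources.
The function $f$ plays the role of a Cheeger-Colding almost splitting function \cite{CC96}, and its gradient is bounded by the method of Cheng and Yau \cite{CY75}.
Testing against a power of a positive part is borrowed from integral Laplacian comparison \cite{PW97} and from sharp gradient estimates \cite{SW14}.

\begin{theorem}\label{thm: Euler}
For each $K>0$ there is a constant $C$ with the following property. If $(M^4,g)$ is closed, has unit volume and satisfies $|\Rm|\leq K$, then for every $p\in M$,
\begin{equation}
    |\chi|\leq C\delta^{1/6},
    \qquad\text{where}\qquad
    \delta=\Vol(B_1(p))+\int_M|\Ric|\,dV.
\end{equation}
\end{theorem}

\begin{proof}
Below, $C$ denotes constants depending only on $K$, and $B_r=B_r(p)$. Note that $\delta\leq C$, so that $\delta\leq C\delta^{1/6}$.

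\medskip
\textit{The ground state.}
By volume comparison, $\Vol(B_1)\leq\Lambda\Vol(B_{1/2})$ for some $\Lambda=\Lambda(K)$.
Choose a smooth function $0\leq\eta\leq 1$ supported in $B_1$, with $\eta=1$ on $B_{1/2}$ and $|\nabla\eta|\leq 3$. Set $P=10\Lambda\eta$, and let $-\mu$ be the lowest eigenvalue of $-\Delta-P$ on $M$. Since
\begin{equation}
    \int_M\left(P\eta^2-|\nabla\eta|^2\right)dV\geq 10\Lambda\Vol(B_{1/2})-9\Vol(B_1)\geq\Vol(B_1)\geq\int_M\eta^2\,dV,
\end{equation}
one has $1\leq\mu\leq\max P=10\Lambda$.
Write the positive eigenfunction as $e^{-f}$, and set $w=|\nabla f|^2-\mu$. The eigenvalue equation becomes
\begin{equation}\label{eqn: f}
    \Delta f=w+P,
\end{equation}
and Bochner's formula becomes
\begin{equation}\label{eqn: Bochner}
    \frac{1}{2}\Delta w=|\Hess_f|^2+\langle\nabla f,\nabla w\rangle+Q,
    \qquad
    Q=\langle\nabla f,\nabla P\rangle+\Ric(\nabla f,\nabla f).
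\end{equation}
Recall that $|\Hess_f|^2\geq\frac{1}{4}(\Delta f)^2$. At a maximum point of $w$, the last two equations therefore give
\begin{equation}
    \frac{1}{4}\left(|\nabla f|^2-\mu+P\right)^2\leq|Q|\leq C\left(|\nabla f|+|\nabla f|^2\right).
\end{equation}
Hence $|\nabla f|\leq C$ at that point, and so on all of $M$. Because $P$ is supported in $B_1$, it follows that
\begin{equation}\label{eqn: bounds}
    |w|+|\Delta f|\leq C,
    \qquad\qquad
    \int_M(P+|Q|)\,dV\leq C\delta.
\end{equation}

\medskip
\textit{The gradient is almost parallel.}
Let $w_+=\max(w,0)$. Multiplying (\ref{eqn: Bochner}) by $w_+^4$ and integrating by parts gives
\begin{equation}
    0\geq-2\int_Mw_+^3|\nabla w|^2\,dV
    \geq\int_Mw_+^4\left(\frac{1}{4}(\Delta f)^2-\frac{1}{5}w\Delta f\right)dV-C\delta.
\end{equation}
Where $w>0$, equation (\ref{eqn: f}) gives $\Delta f\geq w>0$, so the expression in parentheses is at least $w^2/20$. Thus $\int_Mw_+^6\,dV\leq C\delta$.
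Equation (\ref{eqn: f}) also gives $\int_Mw\,dV=-\int_MP\,dV$. Since $|w|=2w_+-w$ and the volume is $1$, H\"older's inequality yields
\begin{equation}\label{eqn: w small}
    \int_M|w|\,dV=\int_M(2w_++P)\,dV\leq C\delta^{1/6}.
\end{equation}
Integrating (\ref{eqn: Bochner}) once more, now without a multiplier, and using (\ref{eqn: bounds}),
\begin{equation}\label{eqn: Hess small}
    \int_M|\Hess_f|^2\,dV=\int_M(w\Delta f-Q)\,dV\leq C\delta^{1/6}.
\end{equation}

\medskip
\textit{The Euler characteristic.}
Multiply (\ref{eqn: CGB}) by the constant $\mu=|\nabla f|^2-w$, and apply Proposition \ref{prop: Stokes} to $X=\nabla f$. This gives
\begin{equation}
    32\pi^2\mu|\chi|
    \leq\left|\int_M|\nabla f|^2\,\mathcal{E}\right|+\left|\int_Mw\,\mathcal{E}\right|
    \leq C\int_M\left(|\Hess_f|^2+|w|\right)dV.
\end{equation}
Since $\mu\geq 1$, the theorem follows from (\ref{eqn: w small}) and (\ref{eqn: Hess small}).
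\end{proof}

\begin{corollary}[Diameter bound]\label{cor: diameter}
For each $K>0$ there is $\varepsilon>0$ such that every closed 4-manifold of unit volume with $\chi\neq 0$, $|\Rm|\leq K$ and $\int_M|\Ric|\,dV\leq\varepsilon$ has diameter at most $2/\varepsilon$.
\end{corollary}

\begin{proof}
Take $\varepsilon=\frac{1}{2}C^{-6}$, with $C$ from Theorem \ref{thm: Euler}. As $|\chi|\geq 1$, every unit ball has volume at least $\varepsilon$. A minimizing geodesic of length $d$ contains the centers of at least $d/2$ disjoint unit balls, so $\varepsilon d/2\leq 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularities}\label{sec: singularities}

This section combines the two preceding ones. The inequality and its case of equality come out of the same argument.

\begin{theorem}\label{thm: main}
Let $g(t)$ be a nonsingular solution of the normalized Ricci flow on a closed, spin 4-manifold $M$ with $\sigma\neq 0$. Then $2\chi\geq 3|\sigma|$.
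If equality holds, then $M$ is diffeomorphic to K3, and every sequence of times tending to infinity has a subsequence along which $g(t)$ converges in the smooth Cheeger-Gromov sense to a hyperk\"ahler metric on $M$.
\end{theorem}

\begin{proof}
Every metric on $M$ admits a nontrivial harmonic spinor, so $\lambda(g(t))\leq 0$ by Lemma \ref{lem: lambda}. Thus Proposition \ref{prop: almost Einstein} applies. Evaluating (\ref{eqn: HT integral}) along times realizing (\ref{eqn: almost Einstein}) gives
\begin{equation}
    2\chi-3|\sigma|\geq\frac{\rho^2}{96\pi^2}\geq 0.
\end{equation}

Suppose that $2\chi=3|\sigma|$. Then $\chi>0$ and $\rho=0$. Hence $\minScal(t)\to 0$, and the continuous function $I(t)=\int_M|\Ric|\,dV_{g(t)}$ satisfies $\liminf_{t\to\infty}I(t)=0$.
Let $\varepsilon$ be given by Corollary \ref{cor: diameter} for the curvature bound of the flow, and let $t_k\to\infty$ be any sequence with $I(t_k)\leq\varepsilon$. Such sequences exist.
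The metrics $g(t_k)$ have bounded diameter, so by Lemma \ref{lem: compactness} they subconverge, modulo diffeomorphisms, to a metric $g_\infty$ on $M$.
Its scalar curvature is nonnegative. By Lemma \ref{lem: K3}, $g_\infty$ is hyperk\"ahler and $M$ is diffeomorphic to K3.

It remains to see that the condition $I(t_k)\leq\varepsilon$ is automatic for large times. Since $g_\infty$ is Ricci-flat, $I(t_k)\to 0$ along the subsequence above. In particular, there is no sequence $t_k\to\infty$ with $I(t_k)=\varepsilon$. As $\liminf I=0$, the intermediate value theorem gives $I(t)<\varepsilon$ for all large $t$.
\end{proof}

\begin{corollary}[Sharp parabolic Hitchin-Thorpe inequality]\label{cor: HT}
Let $g(t)$ be a nonsingular solution of the normalized Ricci flow on a closed, simply-connected, spin 4-manifold $M$. Then $2\chi\geq 3|\sigma|$. Equality holds exactly when $M$ is diffeomorphic to K3, and in that case $g(t)$ subconverges in the smooth Cheeger-Gromov sense to a hyperk\"ahler metric.
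\end{corollary}

\begin{proof}
If $\sigma=0$, the inequality is strict because $\chi=2+b_2>0$. Otherwise Theorem \ref{thm: main} applies. Conversely, K3 has $\chi=24$ and $|\sigma|=16$.
\end{proof}

\subsection{Exotic K3s}
A smooth manifold homeomorphic to K3 is simply-connected with even intersection form, hence spin, and it has $2\chi=3|\sigma|=48$. Corollary \ref{cor: HT} therefore gives the following.

\begin{corollary}\label{cor: exotic}
A smooth 4-manifold which is homeomorphic but not diffeomorphic to K3 carries no nonsingular solution of the normalized Ricci flow.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

The identity below comes from one term of Chern's transgression form \cite{Ch44}, written for a vector field which need not have unit length.

\begin{proposition}\label{prop: Stokes}
Let $X$ be a vector field on a closed manifold $(M^4,g)$. In an oriented orthonormal frame $e_a$, define the 1-forms $\theta_a=\langle\nabla X,e_a\rangle$. Then
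\begin{equation}
    \int_M|X|^2\,\mathcal{E}=4\int_M\epsilon_{abcd}\,\theta_a\wedge\theta_b\wedge\Omega_{cd}.
\end{equation}
In particular, $\left|\int_M|X|^2\,\mathcal{E}\right|\leq C\int_M|\Rm|\,|\nabla X|^2\,dV$ for a universal constant $C$.
\end{proposition}

\begin{proof}
Let $X_a=\langle X,e_a\rangle$. The 3-form $\alpha=\epsilon_{abcd}\,X_a\,\theta_b\wedge\Omega_{cd}$ does not depend on the oriented frame, so it is globally defined.
The exterior covariant derivatives of $X_a$, $\theta_b$ and $\Omega_{cd}$ are $\theta_a$, $\Omega_{bi}X_i$ and $0$ respectively, the last by the Bianchi identity. Hence
\begin{equation}
    d\alpha=\epsilon_{abcd}\,\theta_a\wedge\theta_b\wedge\Omega_{cd}+\epsilon_{abcd}\,X_aX_i\,\Omega_{bi}\wedge\Omega_{cd}.
\end{equation}
At a given point, choose the frame so that $X=|X|e_1$. The second term is then
\begin{equation}
    -|X|^2\epsilon_{1bcd}\,\Omega_{1b}\wedge\Omega_{cd}=-\frac{1}{4}|X|^2\,\mathcal{E},
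\end{equation}
because the four possible positions of the index $1$ contribute equally to $\mathcal{E}$. The claim follows from Stokes' theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BHPV}
\small

\bibitem[B24]{B24} J. Baldauf, \textit{Harmonic spinors in the Ricci flow}, J. Geom. Anal. (2024), doi:10.1007/s12220-024-01665-y. Section numbers refer to arXiv:2210.14198.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \textit{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be87]{Be87} A. Besse, \textit{Einstein manifolds}, Springer, 1987.

\bibitem[C70]{C70} J. Cheeger, \textit{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. 92 (1970), 61--74.

\bibitem[CC96]{CC96} J. Cheeger, T. Colding, \textit{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem[CG86]{CG86} J. Cheeger, M. Gromov, \textit{Collapsing Riemannian manifolds while keeping their curvature bounded I}, J. Differential Geom. 23 (1986), 309--346.

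\bibitem[CG90]{CG90} J. Cheeger, M. Gromov, \textit{Collapsing Riemannian manifolds while keeping their curvature bounded II}, J. Differential Geom. 32 (1990), 269--298.

\bibitem[CY75]{CY75} S.-Y. Cheng, S.-T. Yau, \textit{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[Ch44]{Ch44} S.-S. Chern, \textit{A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. 45 (1944), 747--752.

\bibitem[FZZ08]{FZZ08} F. Fang, Y. Zhang, Z. Zhang, \textit{Non-singular solutions to the normalized Ricci flow equation}, Math. Ann. 340 (2008), 647--674.

\bibitem[FIN05]{FIN05} M. Feldman, T. Ilmanen, L. Ni, \textit{Entropy and reduced distance for Ricci expanders}, J. Geom. Anal. 15 (2005), 49--62.

\bibitem[Ha82]{Ha82} R. Hamilton, \textit{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

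\bibitem[Ha95]{Ha95} R. Hamilton, \textit{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem[Ha99]{Ha99} R. Hamilton, \textit{Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. 7 (1999), 695--729.

\bibitem[Hi74]{Hi74} N. Hitchin, \textit{Compact four-dimensional Einstein manifolds}, J. Differential Geom. 9 (1974), 435--441.

\bibitem[KL08]{KL08} B. Kleiner, J. Lott, \textit{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855.

\bibitem[LM89]{LM89} H. B. Lawson, M.-L. Michelsohn, \textit{Spin geometry}, Princeton University Press, 1989.

\bibitem[P02]{P02} G. Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[PW97]{PW97} P. Petersen, G. Wei, \textit{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

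\bibitem[Sh89]{Sh89} W.-X. Shi, \textit{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[SW14]{SW14} C.-J. A. Sung, J. Wang, \textit{Sharp gradient estimate and spectral rigidity for $p$-Laplacian}, Math. Res. Lett. 21 (2014), 885--904.

\bibitem[Th69]{Th69} J. Thorpe, \textit{Some remarks on the Gauss-Bonnet integral}, J. Math. Mech. 18 (1969), 779--786.

\bibitem[Y76]{Y76} S.-T. Yau, \textit{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\bibitem[ZZ12]{ZZ12} Y. Zhang, Z. Zhang, \textit{A note on the Hitchin-Thorpe inequality and Ricci flow on 4-manifolds}, Proc. Amer. Math. Soc. 140 (2012), 1777--1783.

\bibitem[Z07]{Z07} Z. Zhang, \textit{Compact blow-up limits of finite time singularities of Ricci flow are shrinking Ricci solitons}, C. R. Math. Acad. Sci. Paris 345 (2007), 503--506.

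\end{thebibliography}

\end{document}
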